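\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Squares of large conjugacy classes]{An Elementary Proof of the Robust
Thompson's Conjecture for Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller, Lifshitz, Marmor and Sheinfeld recently proved that for some
$\epsilon>0$, the square of every conjugacy class of $A_n$ of size at least
$(n!)^{1-\epsilon}$ contains $A_n\setminus\{1\}$. We give a short,
self-contained proof that uses no representation theory. It shows that the
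conclusion holds for every class with at most $n/1000$ cycles, so that for
large $n$ one may take any $\epsilon<1/1000$.
\end{abstract}

\maketitle

\section{Introduction}

Which conjugacy classes $C$ of a finite simple group $G$ have the property that
every non-identity element is a product of two elements of $C$? Thompson's
conjecture asks for one class with $C^2=G$ in each non-abelian $G$;
see~\cite{LWZ26} for its history and a recently announced completion of its
proof. For permutations, the subject begins with Gleason's theorem that two
$n$-cycles suffice to express any element of $A_n$ (see~\cite{Hus62}), and with
Bertram's extension of it to shorter cycles~\cite{Ber72}.

Shalev~\cite[Conjecture~10.3]{Sha09} proposed a robust version, according to
which every class of size at least $|G|^{1-\epsilon}$ has this property, for an
absolute constant $\epsilon>0$. It fails for some groups of Lie
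type~\cite{She26}. For alternating groups, it concerns permutations whose number
of cycles is at most a small constant times $n$. Larsen and
Shalev~\cite{LS09,LS08} treated permutations with up to $n^{1/4-\epsilon}$
cycles, and Keller, Lifshitz and Sheinfeld~\cite{KLS24} raised this to
$n^{2/5-\epsilon}$. The conjecture for $A_n$ was then settled by Keller,
Lifshitz, Marmor and Sheinfeld~\cite{KLMS26}. Their proof relies on the character
bounds and covering theorems of~\cite{LS08,LT23}, on Dona's theorem on products
of three classes~\cite{Don25}, and on the hypercontractive inequality of Keevash
and Lifshitz~\cite{KL23}.

\subsection*{Our results}

We give an elementary proof of the theorem of~\cite{KLMS26}, with an explicit
exponent.

\begin{thm}\label{thm:main}
Fix $0<\epsilon<1/1000$ and let $n$ be sufficiently large. Then every conjugacy
class $C$ of $A_n$ with $|C|\ge (n!)^{1-\epsilon}$ satisfies
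$C^2\supseteq A_n\setminus\{1\}$.
\end{thm}

It follows by a short count from the next statement, which holds for every $n$.

\begin{thm}\label{thm:cycles}
Let $\sigma\in S_n$ have at most $n/1000$ cycles, including fixed points. Then
$(\sigma^{S_n})^2=A_n$. If $\sigma$ is even, then also
$(\sigma^{A_n})^2\supseteq A_n\setminus\{1\}$.
\end{thm}

We have not optimized the constant $1/1000$. By Bertram's results~\cite{Ber72},
it cannot be replaced by a constant larger than $1/4$.

\subsection*{The techniques used in the proof}

Given $\tau\in A_n$, we construct a permutation $x$ such that $x$ and $\tau x$
both have the cycle type of $\sigma$. Then $\tau=(\tau x)x^{-1}$ is the required
factorization. There are three ingredients.

\subsubsection*{Greedy completion}
If some values of $x$ have been fixed, the others can be chosen one at a time so
that only one further cycle appears in $x$, and only one in $\tau x$.

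\subsubsection*{Planting short cycles}
A few short cycles can be placed in $x$ and in $\tau x$ by hand, on points that
are far apart along the cycles of $\tau$. Together with greedy completion, this
solves the problem when one cycle of $\sigma$ contains most of the points.

\subsubsection*{Overlapping intervals}
In general, we cover $\{1,\ldots,n\}$ by intervals, one for each long cycle of
$\sigma$, such that consecutive intervals share an endpoint. We solve the problem
on each interval and multiply the solutions. The permutation that $\tau$ induces
on each interval has to be even, and for this we let each interval run a few
points too far. The excess points are planted as one more short cycle, through
the shared endpoint. In the product, this cycle merges with the long cycle of the
next interval and restores its length.

\subsubsection*{Relation to previous work}
The completion lemma is a version, with prescribed values, of Gleason's theorem
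and of the classical recursive argument for it. The idea of first prescribing the
short cycles of the factors, and then solving for the remaining values, comes
from~\cite{KLS24,KLMS26}, where the second stage is analytic. Arranging cycles
along a line, cutting them into pieces and gluing the solutions is the strategy
of Dona~\cite{Don25}. Related interval constructions, for $\tau$ with many fixed
points, are due to Larsen and Shalev and to Larsen and Tiep
(see~\cite[Section~3]{LT23}). What we add is the short cycle through the shared
endpoint, which lets one gluing step handle every $\tau$. For classes that split
in $A_n$ and large $n$, Theorem~\ref{thm:cycles} is contained
in~\cite[Theorem~3]{LT23}, whose proof uses characters; we include a direct
argument. No result from these papers is used below.

\subsection*{Organization of the paper}
Section~\ref{sec:defs} fixes notation. Section~\ref{sec:one} treats cycle types
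with one dominant part. Section~\ref{sec:proof} carries out the gluing and
deduces Theorems~\ref{thm:main} and~\ref{thm:cycles}.

\section{Definitions and Standard Facts}\label{sec:defs}

\subsubsection*{Notations}
Permutations are composed from right to left, and fixed points count as cycles.
We write $[a,b]=\{a,a+1,\ldots,b\}$. If $\mu$ is a partition, then $\mu\cup(L)$
is $\mu$ with an additional part $L$. When permutations of different sets are
multiplied, each is extended by the identity.

\begin{defn}
A \emph{partial permutation} of a finite set $\Omega$ is an injective map
$\varphi$ from a subset of $\Omega$ to $\Omega$. We identify it with the directed
graph on $\Omega$ whose edges are $a\to\varphi(a)$.
\end{defn}

The components of this graph are cycles and paths, where an isolated point counts
as a path. The paths end at the points outside the domain and start at the points
outside the image. For $\tau\in\Sym(\Omega)$, the partial permutation
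$\tau\varphi$ has the same domain as $\varphi$, and hence the same number of
paths. Adding the edge $a\to b$ to $\varphi$ is the same as adding
$a\to\tau(b)$ to $\tau\varphi$.

We use two standard facts. The first follows by tracing the orbit of $t$.

\begin{fact}\label{fact:glue}
Let $\alpha\in\Sym(A)$ and $\beta\in\Sym(B)$, where $A\cap B=\{t\}$. As sets, the
cycles of $\alpha\beta\in\Sym(A\cup B)$ are those of $\alpha$ and of $\beta$,
except that the two cycles through $t$ are replaced by their union.
\end{fact}

\begin{fact}\label{fact:split}
If $\sigma\in A_n$, then $\sigma^{A_n}=\sigma^{S_n}$ unless the cycle lengths of
$\sigma$ are odd and distinct.
\end{fact}

\section{Factorizations with one long cycle}\label{sec:one}

We begin with the greedy step.

\begin{lem}[Completion]\label{lem:complete}
Let $\tau$ be an even permutation of $\Omega$. Let $\varphi$ be a partial
permutation of $\Omega$ with at least one path, such that $\varphi$ and
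$\tau\varphi$ have the same number of cycles. Then $\varphi$ extends to
$x\in\Sym(\Omega)$ such that $x$ has exactly one more cycle than $\varphi$, and
$\tau x$ has exactly one more cycle than $\tau\varphi$.
\end{lem}

\begin{proof}
Suppose that $\varphi$ has at least three paths, and take a point $a$ outside its
domain. There are at least three points $b$ outside its image. The edge $a\to b$
closes a cycle of $\varphi$ for exactly one of them, and the edge $a\to\tau(b)$
closes a cycle of $\tau\varphi$ for exactly one of them. So we can add an edge
that closes neither, and this reduces the number of paths by one.

We may therefore assume that $\varphi$ has one or two paths. Join them into a
single cycle, and call the result $x$. Since $\tau\varphi$ has at most two paths,
$\tau x$ has one or two new cycles. Since $\tau$ is even, the numbers of cycles
of $x$ and of $\tau x$ have the same parity. Hence $\tau x$ has one new cycle.
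\end{proof}

Next we plant short cycles. The points $p$ and $q$ in the following lemma will be
the endpoints of an interval.

\begin{lem}[One long cycle]\label{lem:block}
Let $\mu$ be a partition of $s\ge0$, let $L\ge10(s+1)$, and let $\tau$ be an even
permutation of a set $\Omega$ of size $L+s$. For every $q\in\Omega$ there is
$x\in\Sym(\Omega)$ such that $x$ and $\tau x$ both have cycle type $\mu\cup(L)$,
and in both of them the $L$-cycle contains $q$ and $\tau(q)$.

Suppose in addition that we are given a part $d\ge4$ of $\mu$ and a point
$p\notin\{q,\tau(q)\}$, and that $\tau$ either fixes $p$ or has at most one fixed
point. Then we may also require that $p$ lies on a $d$-cycle of $x$ and on a
$d$-cycle of $\tau x$.
\end{lem}

\begin{proof}
If $p$ and $d$ are not given, ignore every mention of them below. By
Lemma~\ref{lem:complete}, it suffices to find a partial permutation $\varphi$
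such that, in each of $\varphi$ and $\tau\varphi$, the cycle lengths are exactly
the parts of $\mu$, no cycle contains $q$ or $\tau(q)$, and $p$ lies on a
$d$-cycle.

\medskip\noindent\emph{Case 1: $\tau$ has more than $s$ fixed points.}
Then $p$ is one of them, as $s\ge d\ge4$, and at most one of them lies in
$\{q,\tau(q)\}$. Choose a set of $s$ fixed points that contains $p$ and avoids
$q$ and $\tau(q)$. Let $\varphi$ be a permutation of this set of type $\mu$, with
$p$ on a $d$-cycle. Since $\tau\varphi=\varphi$, we are done.

\medskip\noindent\emph{Case 2: $\tau$ has at most $s$ fixed points.}
Then $\tau$ moves at least $10s+10$ points. Put
$N(a)=\{\tau^{-1}(a),a,\tau(a)\}$. For each $a$, there are at most five points
$b$ such that $N(b)$ meets $N(a)$. So we can greedily choose a set $Z$ of $2s$
points moved by $\tau$, such that the sets $N(z)$, $z\in Z$, are disjoint from
each other and from $N(p)$ and $N(q)$. Starting with no edges, we add one cycle
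at a time, always taking points of $Z$ that have not been used before.
\begin{enumerate}
\item Add to $\varphi$ a cycle $(p\ z_1\ \cdots\ z_{d-1})$ with $z_j\in Z$.
\item The component of $p$ in $\tau\varphi$ is now the path $p\to\tau(z_1)$ if
$\tau(p)\ne p$, and the path $z_{d-1}\to p\to\tau(z_1)$ if $\tau(p)=p$. Close it
into a $d$-cycle of $\tau\varphi$ using points of $Z$. As $d\ge4$, this uses at
least one point.
\item For each remaining part $\ell$ of $\mu$, add to $\varphi$ a cycle on $\ell$
points of $Z$, and then add to $\tau\varphi$ a cycle on $\ell$ other points of
$Z$.
\end{enumerate}
At most $2s$ points of $Z$ are needed. Every edge that we prescribe ends at $p$
or in $Z$, and at all times the edges of both graphs lie inside the union of
$N(p)$ and the sets $N(z)$ of the points $z$ used so far. In particular, unused
points of $Z$ are isolated in both graphs, so every addition is possible. The
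prescribed cycles consist of $p$, $\tau(z_1)$ and points of $Z$, so they avoid
$q$ and $\tau(q)$.

It remains to check that no other cycles appear. Suppose that we have just added
a cycle to $\varphi$. Each new edge of $\varphi$ starts or ends at a newly used
point $z\in Z$, so the corresponding edge of $\tau\varphi$ starts at $z$ or ends
at $\tau(z)$. The points $\tau^{-1}(z)$ and $\tau(z)$ are still isolated in
$\varphi$. Hence, in $\tau\varphi$, no edge enters $z$ and no edge leaves
$\tau(z)$, and so no new edge of $\tau\varphi$ lies on a cycle. The same argument
with $\tau^{-1}$ in place of $\tau$ shows that adding a cycle to $\tau\varphi$
creates no cycle in $\varphi$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cycles}}\label{sec:proof}

\subsection{Gluing along overlapping intervals}

\begin{defn}
A part of a partition $\lambda$ is \emph{long} if it is at least $80$, and
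\emph{short} otherwise. We call $\lambda$ \emph{admissible} if its number of
short parts is at most
\[
w(\lambda):=\sum_{\ell}\lfloor \ell/900\rfloor,
\]
where $\ell$ runs over the parts of $\lambda$, with multiplicity.
\end{defn}

The second assertion of the next proposition is needed only for split classes.

\begin{prop}\label{prop:glue}
Let $\lambda$ be an admissible partition of $n\ge1$, with long parts
$\ell_1,\ldots,\ell_k$ listed in any order, and let $\tau\in A_n$. Then there is
$x\in S_n$ such that $x$ and $\tau x$ both have cycle type $\lambda$.

Moreover, the long cycles $X_1,\ldots,X_k$ of $x$ and $Y_1,\ldots,Y_k$ of
$\tau x$ can be numbered so that $X_i$ and $Y_i$ have length $\ell_i$ and share a
point, and so that if $\tau\ne1$, then $X_1$ and $Y_1$ share two distinct points
$b$ and $\tau(b)$.
\end{prop}

\begin{proof}
Distribute the short parts among the long ones so that $\ell_i$ receives at most
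$\lfloor\ell_i/900\rfloor$ of them. Let $\mu_i$ be the partition formed by the
parts that $\ell_i$ receives, and let $s_i$ be their sum. Then
\begin{equation}\label{eq:room}
\ell_i\ge10s_i+75.
\end{equation}
This is clear if $s_i=0$. Otherwise $m=\lfloor\ell_i/900\rfloor\ge1$, and
$10s_i+75\le790m+75\le900m$.

\medskip\noindent\emph{Choosing the intervals.}
It suffices to prove the proposition for one conjugate of $\tau$. So assume that
every cycle of $\tau$ has the form $(a\ \ a+1\ \cdots\ a')$, and that the fixed
points come last. For an interval $I$, let $\tau_I\in\Sym(I)$ be obtained by
deleting the points outside $I$ from the cycles of $\tau$. Let $e(t)$ be the
number of $j<t$ with $\tau(j)=j+1$. Then $\tau_{[t,t']}$ is a product of
$e(t')-e(t)$ transpositions. In particular, $e(1)=0$ and $e(n)$ is even.

For every $t\le n-2$, one of $e(t),e(t+1),e(t+2)$ is even. Indeed, if they are
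not all equal, then two of them differ by $1$. If they are all equal, then $\tau$
fixes $t+1$ and hence all later points, so $e(t)=e(n)$.

Set $d_0=1$ and $d_k=0$. For $0<i<k$, we can therefore choose $d_i\in\{4,5,6\}$
in such a way that all the points
\[
t_i:=d_i+\sum_{1\le j\le i}(\ell_j+s_j)\qquad(0\le i\le k)
\]
have $e(t_i)$ even. Note that $t_0=1$ and $t_k=n$. Put $I_i=[t_{i-1},t_i]$ and
$\tau_i=\tau_{I_i}$. Each $\tau_i$ is even, and
\[
|I_i|=L_i+s_i+d_i,\qquad\text{where}\quad L_i:=\ell_i-d_{i-1}+1.
\]
By~\eqref{eq:room}, we have $L_i\ge10s_i+70\ge10(s_i+d_i+1)$.

\medskip\noindent\emph{Solving the problem on each interval.}
For $i<k$, apply Lemma~\ref{lem:block} to $\tau_i$ with $\mu=\mu_i\cup(d_i)$,
$L=L_i$, $q=t_{i-1}$, $p=t_i$ and $d=d_i$. Its hypotheses on $p$ hold. First,
$\tau_i(q)\in\{q,q+1\}$ and $p>q+1$. Second, if $\tau_i$ fixes an interior point
of $I_i$, then $\tau$ fixes that point and all later ones, including $p$; so
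either $\tau_i$ fixes $p$, or $q$ is its only possible fixed point. For $i=k$,
apply the lemma with $\mu=\mu_k$, $L=L_k$, $q=t_{k-1}$ and no point $p$. Let
$x_i\in\Sym(I_i)$ be the resulting permutations.

\medskip\noindent\emph{Multiplying the solutions.}
Define three permutations of $[1,t_i]$ by
\[
\theta_i=\tau_i\cdots\tau_2\tau_1,\qquad
\xi_i=x_1x_2\cdots x_i,\qquad
\eta_i=\theta_i\xi_i.
\]
By Fact~\ref{fact:glue} and induction, $\theta_i$ and $\tau_{[1,t_i]}$ have the
same cycles as sets. In particular, $\theta_k$ is conjugate to $\tau$.

We claim that the cycles of each of $\xi_i$ and $\eta_i$ are as follows: for each
$j\le i$, an $\ell_j$-cycle through $t_{j-1}$ and cycles whose lengths are the
parts of $\mu_j$; and, if $i<k$, one extra $d_i$-cycle through $t_i$. For $i=1$
this holds since $L_1=\ell_1$. For $i>1$, write
\[
\xi_i=\xi_{i-1}\cdot x_i,\qquad
\eta_i=(\tau_i\eta_{i-1}\tau_i^{-1})\cdot(\tau_ix_i).
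\]
Here $\tau_i\eta_{i-1}\tau_i^{-1}$ is just $\eta_{i-1}$ with the point $t_{i-1}$
renamed $\tau_i(t_{i-1})$. So in each product, the two factors permute sets with
exactly one common point, namely $t_{i-1}$ in the first product and
$\tau_i(t_{i-1})$ in the second. This point lies on the extra $d_{i-1}$-cycle of
the left factor and on the $L_i$-cycle of the right factor. By
Fact~\ref{fact:glue}, these two cycles merge into a cycle of length
$d_{i-1}+L_i-1=\ell_i$, which contains $t_{i-1}$, and all other cycles are
unchanged. This proves the claim.

Thus $\xi_k$ and $\theta_k\xi_k$ have type $\lambda$, and their $\ell_i$-cycles
share the point $t_{i-1}$. Their $\ell_1$-cycles are the $L_1$-cycles of $x_1$
and $\tau_1x_1$, which contain $1$ and $\tau_1(1)$. If $\tau\ne1$, then
$\theta_k(1)=\tau_1(1)=2$, so we can take $b=1$. This proves the proposition for
the conjugate $\theta_k$ of $\tau$.
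\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $\lambda$ be the cycle type of $\sigma$, and suppose that it has $h$ short
parts and $k$ long parts. Then
\[
1000(h+k)\le n\le900\,w(\lambda)+79h+899k,
\]
and hence
\begin{equation}\label{eq:slack}
w(\lambda)\ge h+1.
\end{equation}
In particular, $\lambda$ is admissible. By Proposition~\ref{prop:glue}, every
$\tau\in A_n$ can be written as $(\tau x)x^{-1}$ with both factors of type
$\lambda$. Thus $(\sigma^{S_n})^2=A_n$.

\medskip\noindent\emph{Split classes.}
By Fact~\ref{fact:split}, it remains to show that $\tau\in(\sigma^{A_n})^2$ when
$\tau\in A_n\setminus\{1\}$ and the parts of $\lambda$ are odd and distinct.
Given a permutation $\pi$ of type $\lambda$, write its cycles in decreasing order
of length and erase the parentheses. Let $\delta(\pi)$ be the sign of the
resulting arrangement of $[1,n]$. Since all lengths are odd, $\delta(\pi)$ does
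not depend on where each cycle is started, and
$\delta(g\pi g^{-1})=\sgn(g)\delta(\pi)$. So two permutations of type $\lambda$
with the same value of $\delta$ are conjugate in $A_n$. It therefore suffices to
find pairs $(\pi,\tau\pi)$ of permutations of type $\lambda$ realizing all four
values of $(\delta(\pi),\delta(\tau\pi))$. For one of these pairs, both $\tau\pi$
and $\pi^{-1}$ lie in $\sigma^{A_n}$.

The largest part $\ell$ of $\lambda$ is at least $1000$. Replace it by the three
long parts $\ell_1=\ell-162$ and $\ell_2=\ell_3=81$. This lowers $w$ by at most
$1$, so the new partition is admissible by~\eqref{eq:slack}. Apply
Proposition~\ref{prop:glue} to it, and put $y=\tau x$, $c=\tau(b)$ and
$a=x^{-1}(b)$. Since $x(a)=b$ and $y(a)=c$, the point $a$ lies on both $X_1$ and
$Y_1$, and it differs from $b$ and $c$. Thus
\[
X_1=(a\ b\ \cdots\ c\ \cdots),\qquad Y_1=(a\ c\ \cdots\ b\ \cdots).
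\]

Choose $u\in X_2\cap Y_2$ and $v\in X_3\cap Y_3$. For $i\in\{a,b\}$ and
$j\in\{a,c\}$, let $\rho=(i\ u)(j\ v)$. The permutation $x\rho$ is obtained from
$x$ by inserting the word $x(u),x^2(u),\ldots,u$ into $X_1$ directly after $i$,
and then the word $x(v),x^2(v),\ldots,v$ directly after $j$. The same description
holds for $y\rho$, with $y$ and $Y_1$ in place of $x$ and $X_1$. All these words
have $81$ letters. Hence $x\rho$ and $y\rho=\tau x\rho$ both have type $\lambda$.

Changing $i$ from $a$ to $b$ moves the word ending in $u$ to the right. In
$x\rho$, it passes the single letter $b$. In $y\rho$, it passes $r$ letters if
$j=a$ and $r+81$ letters if $j=c$, where $r$ is the length of the segment
$c\cdots b$ of $Y_1$. Moving a word of odd length past $m$ letters multiplies the
sign by $(-1)^m$. So for one of the two choices of $j$, this change reverses
$\delta(x\rho)$ and preserves $\delta(y\rho)$. On the other hand, interchanging
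$u$ and $v$ in $\rho$ swaps the two inserted words. This amounts to $81$
transpositions, so it reverses both signs. Hence all four pairs of signs occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the elements of $C$ have $k$ cycles, of which $m_i$ have length $i$.
The number of ways to order the $k$ cycle lengths is $k!/\prod_i m_i!$, and it is
at most $2^{n-1}$, the number of compositions of $n$. Therefore
\[
|C|\le\frac{n!}{\prod_i i^{m_i}\,m_i!}\le\frac{2^n\,n!}{k!}.
\]
If $k>n/1000$, then the right-hand side is at most $(n!)^{1-1/1000+o(1)}$, which
is less than $(n!)^{1-\epsilon}$ for large $n$. Hence $k\le n/1000$, and
Theorem~\ref{thm:cycles} applies.
\end{proof}

\end{document}
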